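\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\RR}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\Pb}{\mathbf P}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\F}{\mathcal F}
\newcommand{\Gc}{\mathcal G_{a,\tau}}
\newcommand{\Pc}{\mathcal P_{a,\tau}}
\newcommand{\bt}{{\boldsymbol\theta}}
\newcommand{\bY}{{\boldsymbol Y}}
\newcommand{\bxi}{{\boldsymbol\xi}}
\newcommand{\bu}{{\boldsymbol u}}
\newcommand{\bv}{{\boldsymbol v}}
\newcommand{\supall}{\sup_{P_\xi\in\F}\,\sup_{\sigma>0}\,\sup_{\bt\in\Theta_s}}

\title{Adaptive robust estimation of a sparse vector:\\ a second moment proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Comminges, Collier, Ndaoud and Tsybakov proved that a Slope estimator with a
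median-of-means scale is minimax optimal in the sparse vector model when the
sparsity, the noise level and the noise distribution are all unknown. We give a
short self-contained proof, for the same estimator and under the same
assumptions. Instead of studying the law of each order statistic of the noise,
we count the noise variables above each level. The probabilistic part of the
proof then reduces to means and variances, and exponential and polynomial tails
are handled together. The matching lower bounds and the optimal rates for the
$\ell_2$-norm and the noise variance take a few more lines each.
\end{abstract}

\section{Introduction}

This paper gives an elementary derivation of the optimal adaptive rates found
by Comminges, Collier, Ndaoud and Tsybakov \cite{CCNT}. The observations are
\[
Y_i=\theta_i+\sigma\xi_i,\qquad i=1,\dots,d,
\]
where $\sigma>0$, the $\xi_i$ are i.i.d.\ with law $P_\xi$, and $\bt$ lies in
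the set $\Theta_s$ of vectors of $\RR^d$ with at most $s$ non-zero coordinates.
Neither $\sigma$ nor $P_\xi$ is known. We only know that $P_\xi$ belongs to a
class $\F$, which consists of all laws with mean $0$ and variance $1$ obeying
one of two tail conditions with parameters $a,\tau>0$:
\begin{align*}
\F=\Gc:&\qquad \Pb(|\xi_1|>t)\le 2e^{-(t/\tau)^a}\quad\text{for all }t\ge2,\\
\F=\Pc:&\qquad \Pb(|\xi_1|>t)\le (\tau/t)^a\quad\text{for all }t\ge2 .
\end{align*}
To each class we attach the function $h:[1,\infty)\to[1,\infty)$ given in
Table~\ref{tab}, and we put
\[
\phi^*(s,d)=\sqrt s\,h(d/s),\qquad
\phi(s,d)=\max\Big(\frac1{\sqrt d},\ \frac sd\,h^2(d/s)\Big).
\]

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|}\hline
Class & $h(x)$ & Rate $\phi^*$ for $\bt$ and $\|\bt\|_2$ & Rate $\phi$ for $\sigma^2$\\ \hline
$\Gc$ & $\log^{1/a}(ex)$ & $\sqrt s\log^{1/a}(ed/s)$ & $d^{-1/2}\vee (s/d)\log^{2/a}(ed/s)$\\ \hline
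$\Pc$ & $x^{1/a}$ & $\sqrt s\,(d/s)^{1/a}$ & $d^{-1/2}\vee (s/d)^{1-2/a}$\\ \hline
\end{tabular}
\caption{The two classes and the rates of \cite{CCNT}.}\label{tab}
\end{table}

The main result of \cite{CCNT} is that one estimator, which does not depend on
$s$, $\sigma$ or $P_\xi\in\F$, attains the rate $\phi^*$, and that this rate is
optimal. These are Theorems~\ref{th:upper} and~\ref{th:lower}, both there and
here. Our Theorems~\ref{th:varupper} and~\ref{th:varlower} contain the other
five theorems of \cite{CCNT}, which deal with $\sigma^2$. We do not revisit the
propositions of that paper on known $\sigma$ or known noise distribution. The
proofs are simplified in the following ways.

\begin{itemize}
\item \emph{Order statistics.} In \cite{CCNT}, a union bound over subsets gives
tail and moment bounds for every order statistic of the noise, class by class.
These are combined by H\"older's inequality on a separate bad event for each
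rank. We replace all this by a counting identity and the variance of a binomial
variable (Proposition~\ref{prop:count}).

\item \emph{The preliminary scale.} In \cite{CCNT}, the von Bahr--Esseen and
Hoeffding inequalities give two-sided exponential concentration of this
estimator, and another use of H\"older's inequality bounds its moments. In our
proof, underestimating the scale has a \emph{deterministic} cost. A one-sided
bound of order $1/d$ is then enough, and Chebyshev's inequality provides it
(Proposition~\ref{prop:scale}).

\item \emph{Lower bounds.} We keep the construction of \cite{CCNT}, but use it
as a single experiment with two interpretations. This removes the conditioned
prior, the total variation bounds between mixtures, the binomial deviation
inequalities and the separate treatment of small $s$.
\end{itemize}

We end with related work and the origin of the tools. Slope was introduced by
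Bogdan et al.\ \cite{Bogdan}, with weights modelled on the Benjamini--Hochberg
critical values; condition \eqref{quantile} below is of that type. For Gaussian
noise of known level, Su and Cand\`es \cite{SC} proved its sharp asymptotic
minimaxity, and Bellec, Lecu\'e and Tsybakov \cite{BLT} obtained non-asymptotic
bounds in regression. Reducing the risk to the excess of the ordered noise over
the weights is an idea of \cite{SC,CCNT}. Our version of this deterministic
step, Lemma~\ref{lem:det}, is a variant of the argument in \cite{CCNT} based on
\cite[Lemmas A.1 and A.2]{BLT}. Later work on Slope with heavy tails by
Minsker, Ndaoud and Wang \cite{MNW} controls order statistics by the same union
bound as \cite{CCNT}. Identity \eqref{layer} is a one-sided form of the
classical formula for the Wasserstein distance on the line \cite{Vallander},
and bounding its integrand through a variance is standard for empirical
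measures \cite{BL}. We have not seen it applied to Slope. None of these results
is assumed below.

\medskip
\noindent{\bf Notation.} For $\bv\in\RR^d$, we write
$v_1^\sharp\ge\dots\ge v_d^\sharp$ for the numbers $|v_i|$ in non-increasing
order. We set $x_+=\max(x,0)$. Of the integer part we use only
$x-1\le\lfloor x\rfloor\le x$. Probability and expectation in the model are
$\Pb_{\bt,P_\xi,\sigma}$ and $\E_{\bt,P_\xi,\sigma}$, with indices dropped when
they are clear. The letter $C$ stands for positive constants depending only on
$(a,\tau)$. The numbering of the results of \cite{CCNT} is that of the arXiv
version.

\section{Estimation of the sparse vector}

We recall the estimator of \cite{CCNT}. For $\gamma\in(0,1/2]$, split
$\{1,\dots,d\}$ into $m=\lfloor\gamma d\rfloor$ blocks $B_1,\dots,B_m$ with
$|B_i|\ge\lfloor d/m\rfloor\ge1/\gamma-1$. Let $\tilde\sigma^2$ be a median of
the $m$ averages $|B_i|^{-1}\sum_{j\in B_i}Y_j^2$. Given weights
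$\lambda_1\ge\dots\ge\lambda_d>0$, set
\begin{equation}\label{slope}
\hat\bt=\mathop{\rm argmin}_{\bv\in\RR^d}
\Big(\|\bY-\bv\|_2^2+\tilde\sigma\sum_{j=1}^d\lambda_jv_j^\sharp\Big).
\end{equation}

\begin{theorem}\label{th:upper}
Let $\tau>0$, and let $\F=\Gc$ with $a>0$ or $\F=\Pc$ with $a>2$. There are
$c,C>0$ and $\gamma\in(0,1/2]$, depending only on $(a,\tau)$, such that the
estimator \eqref{slope} with $\lambda_j=c\,h(d/j)$ satisfies
\[
\supall\frac{\E_{\bt,P_\xi,\sigma}\|\hat\bt-\bt\|_2^2}{\sigma^2}
\le C\,\phi^*(s,d)^2
\]
for all integers $s,d$ with $1\le s<\lfloor\gamma d\rfloor/4$.
\end{theorem}

The proof rests on two propositions, valid for any noise with $\E\xi_1^2=1$.
The first is all that we need to know about $\tilde\sigma$.

\begin{proposition}\label{prop:scale}
Let $L$ be such that $\E\min(\xi_1^2,L)\ge1/2$, and let $\gamma\le1/(128L+1)$.
If $\bt\in\Theta_s$ and $1\le s<m/4$, then
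\[
\E\tilde\sigma^2\le4\sigma^2,\qquad \Pb(\tilde\sigma<\sigma/2)\le 8/m .
\]
\end{proposition}

The second is the key step. It bounds the excess of the ordered noise over the
weights, summed over all $d$ ranks, in terms of the first weight alone.

\begin{proposition}\label{prop:count}
Let $w_1\ge\dots\ge w_d>0$ satisfy
\begin{equation}\label{quantile}
\Pb(|\xi_1|>w_j)\le \frac{j}{4d},\qquad j=1,\dots,d .
\end{equation}
Then
\[
\E\sum_{j=1}^d\big((\xi_j^\sharp)^2-w_j^2\big)_+
\le \frac{w_1^2}{4}+d\,\E(\xi_1^2-w_1^2)_+ .
\]
\end{proposition}

The two propositions yield the explicit risk bound \eqref{general}, which holds
for every noise with unit variance. The classes $\Gc$ and $\Pc$ enter only when
this bound is evaluated.

\section{Estimation of the $\ell_2$-norm}

By the triangle inequality, $\|\hat\bt\|_2$ estimates $\|\bt\|_2$ with the rate
of Theorem~\ref{th:upper}. The next theorem shows that no estimator of the norm
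does better, and hence that no estimator of $\bt$ does. Let $\mathcal L$ be the
set of non-decreasing functions $\ell:[0,\infty)\to[0,\infty)$ that vanish at
$0$ but not everywhere.

\begin{theorem}\label{th:lower}
Let $\tau>0$, and let $\F=\Gc$ with $a>0$ or $\F=\Pc$ with $a\ge2$. For every
$\ell\in\mathcal L$ there are $c,c'>0$, depending only on $(\ell,a,\tau)$, such
that for all integers $1\le s\le d$ and all estimators $\hat T$,
\[
\supall\E_{\bt,P_\xi,\sigma}\,
\ell\bigg(\frac{c\,\big|\hat T-\|\bt\|_2\big|}{\sigma\,\phi^*(s,d)}\bigg)\ge c'.
\]
\end{theorem}

\section{Estimation of the noise variance}

Two estimators of $\sigma^2$ are proposed in \cite{CCNT} for unknown $P_\xi$:
\[
\hat\sigma^2=\frac1d\|\bY-\hat\bt\|_2^2,\qquad
\hat\sigma_s^2=\frac1d\sum_{j>s}(Y_j^\sharp)^2 .
\]
Only the second one depends on $s$. Part (i) below is Theorem~7 of \cite{CCNT}
(whose first item has $\Pc$ misprinted for $\Gc$), and part (ii) combines its
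Theorems~3 and~4.

\begin{theorem}\label{th:varupper}
Let $\tau>0$, and let $\F=\Gc$ with $a>0$ or $\F=\Pc$ with $a>4$. The following
holds for all $P_\xi\in\F$, $\sigma>0$ and $\bt\in\Theta_s$.
\begin{itemize}
\item[(i)] If $\hat\bt$ is tuned as in Theorem~\ref{th:upper} and
$1\le s<\lfloor\gamma d\rfloor/4$, then
$\E|\hat\sigma^2-\sigma^2|\le C\sigma^2\phi(s,d)$.
\item[(ii)] If $1\le s<d/2$, then
$\E(\hat\sigma_s^2-\sigma^2)^2\le C\sigma^4\phi(s,d)^2$.
\end{itemize}
\end{theorem}

The matching lower bound combines Theorems~5 and~6 of \cite{CCNT}.

\begin{theorem}\label{th:varlower}
Let $\F$ and $\ell$ be as in Theorem~\ref{th:lower}. There are $c,c'>0$,
depending only on $(\ell,a,\tau)$, such that for all integers $1\le s\le d$ and
all estimators $\hat T$,
\[
\supall\E_{\bt,P_\xi,\sigma}\,
\ell\bigg(\frac{c\,|\hat T-\sigma^2|}{\sigma^2\phi(s,d)}\bigg)\ge c'.
\]
\end{theorem}

\section{Proofs of the upper bounds}

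All the estimators are scale equivariant, so we take $\sigma=1$ in this section.

\subsection{Proof of Proposition~\ref{prop:scale}}

Let $V_i=|B_i|^{-1}\sum_{j\in B_i}\xi_j^2$. Fewer than $m/4$ blocks meet the
support of $\bt$. Hence at least $m/4$ of the $V_i$ are $\ge\tilde\sigma^2$,
and at least $m/4$ of them are $\le\tilde\sigma^2$. The first fact gives
$\tilde\sigma^2\le(4/m)\sum_iV_i$, so $\E\tilde\sigma^2\le4$.

The variable $\min(\xi_j^2,L)$ has mean at least $1/2$ and variance at most
$L\,\E\xi_j^2=L$. By Chebyshev's inequality,
$\Pb(V_i<1/4)\le16L/|B_i|\le1/8$. The number of $i$ with $V_i<1/4$ therefore
has mean and variance at most $m/8$. If $\tilde\sigma<1/2$, this number is at
least $m/4$ by the second fact. This has probability at most
$(m/8)/(m/8)^2=8/m$. \qed

\subsection{Proof of Proposition~\ref{prop:count}}

Let $N(t)=\#\{i:\xi_i^2>t\}$ and $n(t)=\#\{j:w_j^2>t\}$. We have
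$w_j^2\le t<(\xi_j^\sharp)^2$ if and only if $n(t)<j\le N(t)$. Summing over $j$
and integrating over $t$ gives
\begin{equation}\label{layer}
\sum_{j=1}^d\big((\xi_j^\sharp)^2-w_j^2\big)_+
=\int_0^\infty\big(N(t)-n(t)\big)_+\,dt .
\end{equation}
For $t\ge w_1^2$ we have $n(t)=0$, so this part of the integral equals
$\sum_i(\xi_i^2-w_1^2)_+$.

It remains to show that the integrand has mean at most $1/4$ for each
$t<w_1^2$. Write $N=N(t)$ and $n=n(t)\ge1$. If $n=d$, the integrand vanishes.
Otherwise $t\ge w_{n+1}^2$, and by \eqref{quantile} the binomial variable $N$
satisfies $\Var N\le\E N\le(n+1)/4\le n/2$. Since $(x-n/2)_+\le x^2/(2n)$ for
all real $x$,
\[
\E(N-n)_+\le\E\big(N-\E N-n/2\big)_+\le\frac{\Var N}{2n}\le\frac14 .
\]
This proves the proposition. \qed

\subsection{Proof of Theorem~\ref{th:upper}}

Let $\lambda_j=8w_j$, where the $w_j$ are as in Proposition~\ref{prop:count},
and let $\gamma$ be as in Proposition~\ref{prop:scale}. Put $\bu=\hat\bt-\bt$
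and $D=\|\bu\|_2^2+|\langle\bxi,\bu\rangle|$. The deterministic
Lemma~\ref{lem:det}, with $\mu_j=4\tilde\sigma w_j$, gives
\[
D\le128\,\tilde\sigma^2\sum_{j=1}^sw_j^2
+8\sum_{j=1}^d(\xi_j^\sharp-2\tilde\sigma w_j)_+^2 .
\]
Since $(x-y)_+^2\le(x^2-y^2)_+$ for $x,y\ge0$,
\[
(\xi_j^\sharp-2\tilde\sigma w_j)_+^2
\le\big((\xi_j^\sharp)^2-4\tilde\sigma^2w_j^2\big)_+
\le\big((\xi_j^\sharp)^2-w_j^2\big)_++w_1^2\,\ind_{\tilde\sigma<1/2}.
\]
The indicator is multiplied by a constant, so the dependence between
$\tilde\sigma$ and $\bxi$ plays no role. Propositions~\ref{prop:scale}
and~\ref{prop:count} yield
\begin{equation}\label{general}
\E D\le512\sum_{j=1}^sw_j^2+\Big(2+\frac{64d}{m}\Big)w_1^2
+8d\,\E(\xi_1^2-w_1^2)_+ .
\end{equation}

For $P_\xi\in\F$, we use Lemma~\ref{lem:tail} and its constants $A$ and $H$.
The weights $w_j=Ah(d/j)$ satisfy \eqref{quantile} by \eqref{t1}, so we take
$c=8A$. Since $h^2(x)/x\to0$ as $x\to\infty$, inequality \eqref{t2} provides
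$L=L(a,\tau)$ with $\E(\xi_1^2-L)_+\le1/2$, that is,
$\E\min(\xi_1^2,L)\ge1/2$. We take $\gamma=1/(128L+1)$. Then $d/m\le2/\gamma$,
and \eqref{t2} with $x=d$ gives $d\,\E(\xi_1^2-w_1^2)_+\le Hw_1^2$. By
\eqref{general} and \eqref{t3},
\begin{equation}\label{ED}
\E D\le C\sum_{j=1}^sw_j^2\le C\phi^*(s,d)^2 .
\end{equation}
The theorem follows, as $\|\bu\|_2^2\le D$. \qed

\subsection{Proof of Theorem~\ref{th:varupper}}

Put $W=\|\bxi\|_2^2-d$. By Lemma~\ref{lem:tail}, $\E\xi_1^4\le C$, so
$\E W^2\le Cd$.

(i) We have $d|\hat\sigma^2-1|=\big|\|\bxi-\bu\|_2^2-d\big|\le|W|+2D$, and
\eqref{ED} applies.

(ii) The number $d\hat\sigma_s^2$ is the minimum of $\sum_{i\in I}Y_i^2$ over
sets $I$ of size $d-s$. One such set avoids the support of $\bt$, and each has
at least $d-2s$ elements outside this support. Thus, with $w=Ah(d/s)$ and
$Z=\sum_i(\xi_i^2-w^2)_+$,
\[
0\le\|\bxi\|_2^2-d\hat\sigma_s^2\le\sum_{j\le2s}(\xi_j^\sharp)^2\le2sw^2+Z .
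\]
Here $\E Z\le Hsw^2$ by \eqref{t2}, and $\Var Z\le d\,\E\xi_1^4$. Hence
$d|\hat\sigma_s^2-1|\le|W|+2sw^2+Z$ has second moment at most $C(d+s^2w^4)$.
\qed

\section{Proofs of the lower bounds}

Choose $t_0>0$ with $\ell(t_0)>0$. As $\ell(t)\ge\ell(t_0)\ind_{t\ge t_0}$, it
suffices to find, for each $\hat T$, admissible parameters under which the
normalized error is at least $1/C$ times the rate with probability at least
$1/16$. Note that every law on $[-2,2]$ with mean $0$ and variance $1$ belongs
to $\F$. In particular, so does the uniform law $P_\pm$ on $\{-1,1\}$.

\subsection{Proof of Theorem~\ref{th:lower}}

Set $p=s/(2d)$ and $\alpha=(\tau/2)h(d/s)$. Under a probability $\mathbb P$,
let $Y_i=\theta_i+\varepsilon_i$, where all $\theta_i$ and $\varepsilon_i$ are
independent, $\varepsilon_i\sim P_\pm$, and $\theta_i$ equals
$\alpha,-\alpha,0$ with probabilities $p/2,p/2,1-p$. Given $\bt$, the vector
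$\bY$ has law $\Pb_{\bt,P_\pm,1}$. Unconditionally it is pure noise: its law is
$\Pb_{0,\tilde P,\sigma_0}$, where $\sigma_0^2=1+p\alpha^2$ and $\tilde P$ is
the law of $Y_1/\sigma_0$. We have $1\le\sigma_0\le C$, because $h^2(x)/x$ is
bounded.

Moreover, $\tilde P\in\F$. Indeed, for $t\ge2$ the event $|Y_1|>\sigma_0t$
requires $\theta_1\ne0$ and $\alpha>t-1\ge t/2$. So its probability is at most
$p$, and it is zero unless $t/\tau<h(d/s)$. In the latter case the tail bound
defining $\F$ is at least $2s/(ed)$ for $\Gc$ and at least $s/d$ for $\Pc$.
Both numbers exceed $p$.

Let $M$ be the number of non-zero $\theta_i$, and let $G=\{s/8<M\le s\}$. By
Lemma~\ref{lem:bin}, $\mathbb P(G)\ge1/8$. Suppose that a functional
$T(\bt,\sigma)$ satisfies $|T(\bt,1)-T(0,\sigma_0)|\ge2r$ on $G$. On this event
$\bt\in\Theta_s$, and $\hat T$ misses one of the two values by at least $r$.
Therefore
\begin{equation}\label{two}
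\frac18\le\Pb_{0,\tilde P,\sigma_0}\big(|\hat T-T(0,\sigma_0)|\ge r\big)
+\max_{\bt\in\Theta_s\cap\{0,\pm\alpha\}^d}
\Pb_{\bt,P_\pm,1}\big(|\hat T-T(\bt,1)|\ge r\big),
\end{equation}
and one of the two terms is at least $1/16$. For $T(\bt,\sigma)=\|\bt\|_2$ we
may take $2r=\alpha\sqrt{s/8}$, and then $r/\sigma_0\ge\phi^*(s,d)/C$. \qed

\subsection{Proof of Theorem~\ref{th:varlower}}

Inequality \eqref{two} with $T(\bt,\sigma)=\sigma^2$ and $2r=p\alpha^2$ gives
the rate $(s/d)h^2(d/s)$.

For the rate $d^{-1/2}$, let the $Y_i$ be i.i.d.\ and symmetric on
$\{-1,0,1\}$, non-zero with probability $q\in[1/2,1]$. This is our model with
$\bt=0$, $\sigma^2=q$ and $|\xi_i|\le\sqrt2$. Compare $q=1/2$ with
$q=1/2+1/(4\sqrt d)$. The $\chi^2$-divergence of the second law of $\bY$ from
the first is $(1+1/(4d))^d-1<1$. Their total variation distance is thus at most
$\sqrt{\chi^2}/2\le1/2$. Under one of the two laws,
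$|\hat T-\sigma^2|\ge1/(8\sqrt d)$ with probability at least $1/4$. \qed

\section{Lemmas}

\subsection{Lemmas for the upper bounds}

\begin{lemma}\label{lem:det}
Let $\mu_1\ge\dots\ge\mu_d\ge0$ and $J(\bv)=\sum_j\mu_jv_j^\sharp$. Let
$\bt\in\Theta_s$ and $\bxi\in\RR^d$, and suppose that $\bv=\bt+\bu$ minimizes
$\|\bt+\bxi-\bv\|_2^2+2J(\bv)$. Then
\[
\|\bu\|_2^2+|\langle\bxi,\bu\rangle|\le8\Lambda^2+8R^2,\quad\text{where}\quad
\Lambda^2=\sum_{j=1}^s\mu_j^2,\quad R^2=\sum_{j=1}^d(\xi_j^\sharp-\mu_j/2)_+^2 .
\]
\end{lemma}

\begin{proof}
By the rearrangement inequality, $J(\bv)$ is the maximum of
$\sum_j\mu_j|v_{\pi(j)}|$ over permutations $\pi$. In particular $J$ is convex,
and optimality means that $\bxi-\bu$ is a subgradient of $J$ at $\bt+\bu$. Hence
\begin{equation}\label{d1}
\|\bu\|_2^2\le\langle\bxi,\bu\rangle+J(\bt)-J(\bt+\bu).
\end{equation}
Number the coordinates so that $|\theta_1|\ge\dots\ge|\theta_d|$ and
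$|u_{s+1}|\ge\dots\ge|u_d|$. This is possible since $\theta_j=0$ for $j>s$.
For such $j$, at most $j-1$ of the $|u_i|$ exceed $|u_j|$, so
$|u_j|\ge u_j^\sharp$. Using $J(\bt+\bu)\ge\sum_j\mu_j|\theta_j+u_j|$ and then
the Cauchy--Schwarz inequality, we get
\begin{equation}\label{d2}
J(\bt)-J(\bt+\bu)\le\sum_{j\le s}\mu_j|u_j|-\sum_{j>s}\mu_ju_j^\sharp
\le2\Lambda\|\bu\|_2-J(\bu).
\end{equation}
Rearrangement and Cauchy--Schwarz also give
\begin{equation}\label{d3}
2|\langle\bxi,\bu\rangle|\le2\sum_j\xi_j^\sharp u_j^\sharp\le J(\bu)+2R\|\bu\|_2 .
\end{equation}
Adding \eqref{d1}--\eqref{d3}, we find that
$D=\|\bu\|_2^2+|\langle\bxi,\bu\rangle|$ satisfies
$D\le2(\Lambda+R)\|\bu\|_2\le2(\Lambda+R)\sqrt D$. Thus
$D\le4(\Lambda+R)^2\le8\Lambda^2+8R^2$.
\end{proof}

\begin{lemma}\label{lem:tail}
Let $\F$ be as in Theorem~\ref{th:upper}, so that $H=\int_0^1h^2(1/v)\,dv$ is
finite, and set $A=\max(2,4^{1/a}\tau)$. For $P_\xi\in\F$, $x\ge1$ and
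$1\le s\le d$,
\begin{align}
\Pb\big(|\xi_1|>Ah(x)\big)&\le1/(4x),\label{t1}\\
\E\big(\xi_1^2-A^2h^2(x)\big)_+&\le A^2Hh^2(x)/x,\label{t2}\\
\textstyle\sum_{j\le s}h^2(d/j)&\le Hs\,h^2(d/s).\label{t3}
\end{align}
If $\F$ is as in Theorem~\ref{th:varupper}, then also $\E\xi_1^4\le C$.
\end{lemma}

\begin{proof}
The probability in \eqref{t1} is at most $2(ex)^{-4}\le1/(4x)$ for $\Gc$, and
at most $1/(4x)$ for $\Pc$. So $|\xi_1|$ is stochastically smaller than
$Ah(1/U)$, where $U$ is uniform on $(0,1)$. This gives
$\E\xi_1^4\le A^4\int_0^1h^4(1/v)\,dv$, which proves the last claim. It also
bounds the left side of \eqref{t2} by $A^2I(x)$, where
$I(x)=\int_0^{1/x}h^2(1/v)\,dv$. By monotonicity, the left side of \eqref{t3}
is at most $d\,I(d/s)$. Finally, $h(xy)\le h(x)h(y)$ for $x,y\ge1$, so
$I(x)=x^{-1}\int_0^1h^2(x/v)\,dv\le Hh^2(x)/x$.
\end{proof}

\subsection{A lemma for the lower bounds}

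The next bound is a two-sided variant of the Paley--Zygmund argument.

\begin{lemma}\label{lem:bin}
If $1\le s\le d$ are integers and $M$ is binomial with parameters $d$ and
$s/(2d)$, then $\mathbb P(s/8<M\le s)\ge1/8$.
\end{lemma}

\begin{proof}
The variable $X=M(s+1-M)=sM-M(M-1)$ has mean at least $s^2/2-s^2/4=s^2/4$. It
is at most $sM$, and it is non-positive when $M>s$. Hence
$X\le s^2/8+s^2\ind_{s/8<M\le s}$, and we take expectations.
\end{proof}

\end{document}
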